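\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Sharp thresholds for symmetry resistance and the cost of symmetrizing a sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers the problem, due to Kagan, Mallows, Shepp, Vanderbei and
Vardi, of making a random variable symmetric by adding an independent variable
of least variance. The variable is symmetry resistant when nothing improves on
subtracting an independent copy. The resistant binomial distributions are
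determined for every number of trials $n\neq4$, through a threshold in closed
form. A Poisson distribution is shown to be resistant exactly when its mean is
at most $2+\sqrt2$, and a gamma distribution exactly when its shape is at most
$3$. For a sum of $n$ i.i.d. variables with third cumulant $\kappa_3\neq0$ the
least variance is equivalent to a universal constant times
$|n\kappa_3|^{2/3}$. The least entropy of a symmetrizer of an asymmetric
binomial variable is $\frac13\log n+O(1)$.
\end{abstract}

\tableofcontents

\section{Motivation and notation}

Let $X$ be a real random variable with finite variance. A \emph{symmetrizer} of
$X$ is a random variable $Y$, independent of $X$, such that $X+Y$ and $-(X+Y)$
have the same distribution. The cost of symmetrization is defined by
\begin{equation}
V(X):=\inf\{\Var Y \text{ s.t. } Y\text{ is a symmetrizer of }X\}.
\end{equation}
If $X'$ is an independent copy of $X$ then $-X'$ is a symmetrizer, hence
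$V(X)\leq\Var X$. The variable $X$, or its distribution, is \emph{symmetry
resistant} when $V(X)=\Var X$. Three examples introduce the questions treated
here.

\begin{example}
Let $X$ be a Bernoulli variable with parameter $p$. For $p=1/2$ a constant is a
symmetrizer and $V(X)=0$. Kagan, Mallows, Shepp, Vanderbei and Vardi
\cite{kmsvv} proved that $X$ is resistant for every other value of $p$.
\end{example}

\begin{example}
Let $X$ be binomial with parameters $n$ and $p\neq1/2$. Each of its $n$ summands
is resistant, but a symmetrizer of the sum need not act on the summands
separately. One asks for which $(n,p)$ resistance persists.
\end{example}

\begin{example}
Let $S_n$ be the sum of $n$ independent copies of a skewed variable. After
centering, $S_n$ is nearly symmetric by the central limit theorem. The first
example shows that near symmetry does not imply a small cost, so that even the
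order of magnitude of $V(S_n)$ is in question.
\end{example}

The proof in \cite{kmsvv} rests on linear programming duality: the relation
$\E\rho(X+Y)=0$ holds for odd functions $\rho$, and a suitable $\rho$ certifies a
lower bound on $\Var Y$. Pal \cite{pal} gave another proof through Skorokhod
embedding. Madiman and Pollard \cite{mp} replaced the variance by the entropy
and showed that asymmetric Bernoulli variables are again resistant. As for sums,
numerical work in \cite{kmsvv} indicates that resistance is lost for $n=4$ and
$p$ close to $1/2$; binomial variables are also studied in \cite{pollard}. To
our knowledge neither the range of resistance for general $n$ nor the growth of
$V(S_n)$ has been determined.

Our lower bounds follow the duality principle of \cite{kmsvv}. The certificate
is obtained by deconvolving the function $y\mapsto\max(y,0)^2$, and yields an
identity satisfied by all symmetrizers with finite variance (Section
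\ref{sec:dual}). Truncating the same deconvolution produces signed kernels with
negative variance, which lead to symmetrizers (Section \ref{sec:kernels}). The
two constructions meet at the thresholds given in Section \ref{sec:families}.
Section \ref{sec:asymp} treats large sums. One binomial case, $n=4$, is only
partly covered; see Remark \ref{rem:four}.

In the sequel $P$ and $\varphi_X$ denote the distribution and the characteristic
function of $X$, and $\sigma^2=\Var X$. We write $y_+=\max(y,0)$ and $\delta_x$
for the Dirac mass at $x$. The image of $\nu$ under $x\mapsto-x$ is denoted
$\check\nu$.

\section{Symmetrizers}\label{sec:kernels}

\subsection{First properties}

An independent variable $Y$ is a symmetrizer of $X$ if and only if
$\varphi_X\varphi_Y$ is real valued. Clearly $V(aX+b)=a^2V(X)$.

\begin{lemma}\label{lem:component}
If $X_1$ and $X_2$ are independent and $X_1+X_2$ is resistant, then $X_1$ is
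resistant.
\end{lemma}

\begin{proof}
The sum of independent symmetrizers of $X_1$ and $X_2$ symmetrizes $X_1+X_2$.
Hence $\Var X_1+\Var X_2=V(X_1+X_2)\leq V(X_1)+\Var X_2$.
\end{proof}

\subsection{Symmetrizers defined by signed kernels}

Call \emph{kernel} a finite real linear combination $\nu$ of Dirac masses and of
their derivatives such that $\langle\nu,1\rangle=1$. Its variance
$\var\nu:=\langle\nu,x^2\rangle-\langle\nu,x\rangle^2$ may be negative.

\begin{proposition}\label{prop:kernel}
Let $\nu$ be a kernel such that $P*\nu$ and $P*\check\nu$ are nonnegative
measures. Then $V(X)\leq\sigma^2+\var\nu$.
\end{proposition}

\begin{proof}
A translation of $\nu$ affects neither the hypothesis nor $\var\nu$, so we may
assume $\langle\nu,x\rangle=0$. The nonnegative measure $P*(\nu+\check\nu)/2$ has
Fourier transform $\varphi_X\operatorname{Re}\hat\nu$. It is therefore a
probability measure with variance $\sigma^2+\var\nu$. Let it be the distribution
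of $-Y$. Then $\varphi_X\varphi_Y=|\varphi_X|^2\operatorname{Re}\hat\nu$ is real.
\end{proof}

We will use the following elementary formulas. For real numbers
$a_0,\dots,a_{m-1}$ with sum $A>0$, set $D:=\sum_{i<j}a_ia_j(i-j)^2$. Then
\begin{equation}\label{eq:D}
\min_{y\in\R}\sum_{j<m}a_j(y-j)^2=\frac DA,\qquad
\var\Big(\frac1A\sum_{j<m}a_j\delta_j\Big)=\frac D{A^2}.
\end{equation}

\section{Dual representation of the variance of a symmetrizer}\label{sec:dual}

Assume that $X$ takes values in $\{0,1,2,\dots\}$ and that
$1/\E[x^X]=\sum_{j\geq0}\alpha_jx^j$, where the series has radius of convergence
larger than $1$. Define
\begin{equation}\label{eq:c}
c(y):=\sum_{j\geq0}\alpha_j(y-j)_+^2,\qquad y\in\R.
\end{equation}

\begin{proposition}\label{prop:dual}
Every real valued symmetrizer $Y$ of $X$ with finite variance satisfies
\[
\Var Y=\sigma^2+2\,\E c(Y).
\]
In particular $X$ is resistant if $c\geq0$ on $\R$.
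\end{proposition}

\begin{proof}
On functions of at most quadratic growth define the commuting operators
$Tf(y)=\sum_j\alpha_jf(y-j)$ and $T^*f(y)=\sum_j\alpha_jf(y+j)$. Since
$P*\sum_j\alpha_j\delta_j=\delta_0$, we have $\E[T^*f(y+X)]=f(y)$. For the same
reason $\sum_j\alpha_j\delta_j$ has mass $1$ and variance $-\sigma^2$.

Take $f(y)=y_+^2$ and $\rho=TT^*f$, so that
$\rho(y)=\sum_{i,j}\alpha_i\alpha_j(y+i-j)_+^2$. Exchanging $i$ and $j$ in
$\rho(-y)$ gives
\[
\rho(y)+\rho(-y)=\sum_{i,j}\alpha_i\alpha_j(y+i-j)^2=y^2-2\sigma^2.
\]
The variable $X+Y$ is symmetric, with second moment $\sigma^2+\Var Y$. Hence
$2\E\rho(X+Y)=\Var Y-\sigma^2$. Conditioning on $Y$ gives
$\E\rho(X+Y)=\E[Tf(Y)]=\E c(Y)$.
\end{proof}

\section{Symmetry resistance in classical families}\label{sec:families}

\subsection{Binomial distributions}

Define
\begin{equation}\label{eq:threshold}
\lambda_n:=2+\sqrt{\frac{2(n+2)}{n+1}},\qquad
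p_n:=\frac{\lambda_n}{n+\lambda_n}.
\end{equation}

\begin{theorem}\label{th:binomial}
Let $X$ be binomial with parameters $n$ and $p\in(0,1)$, $p\neq1/2$.
\begin{itemize}
\item If $n\leq3$ then $X$ is symmetry resistant.
\item If $n\geq5$ then $X$ is symmetry resistant if and only if
$\min(p,1-p)\leq p_n$.
\end{itemize}
\end{theorem}

The first item, which contains the theorem of \cite{kmsvv}, is included for
completeness. Replacing $X$ by $n-X$ if needed, we assume $p<1/2$. Set
\[
q=1-p,\qquad r=p/q<1,\qquad a_j=(-r)^j\binom{n+j-1}{j}.
\]
Then $(1+rx)^{-n}=\sum_ja_jx^j$ and $\alpha_j=q^{-n}a_j$. The condition
$p\leq p_n$ reads $nr\leq\lambda_n$. We need a classical form of the remainder of
the binomial series.

\begin{lemma}\label{lem:remainder}
For $m\geq1$,
\begin{equation}\label{eq:remainder}
(1+rx)^n\sum_{j<m}a_jx^j
=1-ma_m\sum_{k=0}^{n-1}\binom{n-1}{k}\frac{r^kx^{m+k}}{m+k}.
\end{equation}
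For odd $m$ this polynomial has nonnegative coefficients, and $\sum_{j<m}a_j>0$.
\end{lemma}

\begin{proof}
Since $(j+1)a_{j+1}=-r(n+j)a_j$, the derivative of the left hand side is
$-ma_mx^{m-1}(1+rx)^{n-1}$. Integrate from $0$. For odd $m$ we have $a_m<0$.
\end{proof}

For $m=3$ the quantity $D$ in (\ref{eq:D}) equals
\begin{equation}\label{eq:D3}
D_3=-nr\Big(1-2(n+1)r+\frac{n(n+1)}2r^2\Big).
\end{equation}
The bracket vanishes at $nr=4-\lambda_n$ and at $nr=\lambda_n$. This is the
origin of the threshold. The next result says that, for $n\geq5$, longer
truncations impose no further condition.

\begin{proposition}\label{prop:positive}
If $n\geq5$ and $nr\leq\lambda_n$, then $c\geq0$ on $\R$.
\end{proposition}

Its proof is given in Appendix \ref{app:positive}.

\begin{proof}[Proof of Theorem \ref{th:binomial}]
Let $n\leq3$ and let $S$ be the shift $Sf(y)=f(y-1)$. Then
\[
(1+rS)^{-n}=(1-r^2S^2)^{-n}\big((1-r)+r(1-S)\big)^n.
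\]
The first factor is a series in $S$ with nonnegative coefficients. For
$f(y)=y_+^2$ the functions $f$, $(1-S)f$ and $(1-S)^2f$ are nonnegative and
nondecreasing, hence $(1-S)^3f\geq0$ as well. It follows that $c\geq0$, and
Proposition \ref{prop:dual} applies.

Let now $n\geq5$. Resistance for $nr\leq\lambda_n$ follows from Propositions
\ref{prop:dual} and \ref{prop:positive}. For $nr>\lambda_n$ we exhibit a kernel
with negative variance to which Proposition \ref{prop:kernel} applies.

\emph{The case $\lambda_n<nr\leq4$.} Let $\nu$ be the kernel proportional to
$a_0\delta_0+a_1\delta_1+a_2\delta_2$. By (\ref{eq:D}) and (\ref{eq:D3}) we have
$\var\nu<0$, and $P*\nu\geq0$ by Lemma \ref{lem:remainder}. The measure
$P*\check\nu$ is nonnegative if the coefficients of $(r+x)^n(a_0+a_1x+a_2x^2)$
are. With $t=r^2\in[9/n^2,16/n^2]$, the coefficient of $x^k$ is $r^{n-k}b_k$,
where
\[
b_k=\binom nk-nt\binom n{k-1}+\binom{n+1}2t^2\binom n{k-2}.
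\]
Clearly $b_0$, $b_1=n(1-t)$ and $b_{n+2}$ are positive. Further
\begin{align*}
b_2&=\tfrac n2(1-t)\big(n-1-(n+1)t\big),\\
b_n&=\Big(\tbinom{n+1}2t-1\Big)\Big(\tbinom n2t-1\Big),\qquad
b_{n+1}=nt\Big(\tbinom{n+1}2t-1\Big).
\end{align*}
These are positive because $16/n^2<(n-1)/(n+1)$ and $\binom n2t>1$. Finally, for
$3\leq k\leq n-1$,
\[
\frac{\binom nk\binom n{k-2}}{\binom n{k-1}^2}
=1-\frac{n+1}{k(n+2-k)}\geq1-\frac{n+1}{3(n-1)}\geq\frac12>\frac n{2(n+1)}.
\]
Thus $b_k$, as a quadratic in $t$, has negative discriminant and is positive.

\emph{The case $nr>4$.} For $\varepsilon>0$ consider the symmetric kernel
\[
\nu=\delta_0+\varepsilon\big(\delta_2+\delta_{-2}-nr(\delta_1+\delta_{-1})
+2(nr-1)\delta_0\big),
\]
for which $\var\nu=2\varepsilon(4-nr)<0$. The masses of $P*\nu$ at $-2$, $-1$,
$n+1$ and $n+2$ are respectively $\varepsilon q^n$, $0$,
$\varepsilon np^n(1/r-r)$ and $\varepsilon p^n$. Its masses at $0,\dots,n$ are
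positive for small $\varepsilon$.
\end{proof}

\begin{remark}\label{rem:four}
By Lemma \ref{lem:component}, the binomial distribution with $n=4$ is resistant
for $p\leq p_5=0.4136\dots$ We do not determine the exact range of resistance for
$n=4$. The kernel used above is not available there, since $b_2<0$ when
$\lambda_4<4r<4$.
\end{remark}

\subsection{Poisson distributions}

\begin{theorem}\label{th:poisson}
The Poisson distribution with mean $\lambda>0$ is symmetry resistant if and only
if $\lambda\leq2+\sqrt2$.
\end{theorem}

\begin{proof}
Let $\lambda\leq2+\sqrt2$, so that $\lambda<\lambda_n$ for all $n$. Apply
Proposition \ref{prop:positive} with $r=\lambda/n$ and let $n\to\infty$. For fixed
$y$ the sum in (\ref{eq:c}) is finite and $a_j\to(-\lambda)^j/j!$. Hence
$\sum_j(-\lambda)^j(y-j)_+^2/j!\geq0$. This sum is $e^{-\lambda}$ times the
function $c$ of the Poisson distribution, which is therefore resistant.

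Let $\lambda>2+\sqrt2$ and let $\nu$ be the kernel proportional to
$\delta_0-\lambda\delta_1+\frac{\lambda^2}2\delta_2$. In (\ref{eq:D}) we have
$A=1-\lambda+\lambda^2/2>0$ and $D=-\lambda(1-2\lambda+\lambda^2/2)<0$. With
$\pi_k=P(\{k\})$ it holds, for $k\geq0$,
\begin{align*}
A\,(P*\nu)(\{k\})&=\pi_k\,(k-1)(k-2)/2,\\
A\,(P*\check\nu)(\{k-2\})
&=\pi_k\lambda^{-2}\big(k^2-(1+\lambda^2)k+\lambda^4/2\big).
\end{align*}
Both are nonnegative, the second because $(1+\lambda^2)^2<2\lambda^4$.
Proposition \ref{prop:kernel} concludes the proof.
\end{proof}

\subsection{Gamma distributions}

The same two constructions apply to a continuous family, with derivatives in
place of shifts.

\begin{theorem}\label{th:gamma}
The gamma distribution with shape $k>0$ is symmetry resistant if and only if
$k\leq3$.
\end{theorem}

\begin{proof}
We take the scale equal to $1$. By Lemma \ref{lem:component}, resistance for
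$k\leq3$ reduces to the case $k=3$, where $\sigma^2=3$. Let $N$ be standard
normal and $f(y)=\E(y+\varepsilon N)_+^2$. This function is smooth, its
derivatives have at most quadratic growth, and $f,f',f'',f'''$ are nonnegative.
Also $f(y)+f(-y)=y^2+\varepsilon^2$.

With $\partial=d/dy$ put $\rho=(1-\partial^2)^3f$. Then
$\rho(y)+\rho(-y)=y^2+\varepsilon^2-6$. If $E$ is a standard exponential
variable, integration by parts gives $\E[(1-\partial)u(y+E)]=u(y)$. Applying this
three times yields $\E\rho(y+X)=(1+\partial)^3f(y)\geq0$. For a symmetrizer $Y$
with finite variance it follows that
\[
0\leq2\E\rho(X+Y)=\Var Y-3+\varepsilon^2.
\]
Let $\varepsilon\to0$.

Let now $k>3$. The density $g$ of $X$ is of class $C^2$ on $\R$. Choose $b$ with
$2<b^2<4(k-2)/(k-1)$ and set
$\nu=\delta_0+b\varepsilon\delta_0'+\varepsilon^2\delta_0''$. Then
$\var\nu=(2-b^2)\varepsilon^2<0$. The densities of $P*\nu$ and $P*\check\nu$ are
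$g\pm b\varepsilon g'+\varepsilon^2g''$. At $x>0$, with $z=\varepsilon(k-1)/x$,
they equal
\[
g(x)\Big(1\pm b(z-\varepsilon)+(z-\varepsilon)^2-\frac{z^2}{k-1}\Big).
\]
The bracket is a quadratic in $z$ with leading coefficient $(k-2)/(k-1)$. Its
discriminant is negative for $\varepsilon=0$, hence for small $\varepsilon$.
Proposition \ref{prop:kernel} applies.
\end{proof}

\section{Asymptotic properties of the cost of symmetrization}\label{sec:asymp}

For an odd integer $k\geq3$ define the universal constant
\begin{equation}\label{eq:vk}
v_k:=\inf\big\{\Var Z\text{ s.t. }\varphi_Z(s)\,e^{is^k/k!}\in\R
\text{ for all }s\in\R\big\}.
\end{equation}
The two theorems of this section are proved in the Appendix.

\begin{theorem}\label{th:asymp}
For every odd $k\geq3$ it holds $0<v_k<\infty$. Let $S_n$ be the sum of $n$
independent copies of $X$, with cumulants $\kappa_j$. Assume that
\begin{itemize}
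\item $\E|X|^k<\infty$ and $\kappa_k\neq0$,
\item $\kappa_j=0$ for all odd $j$ with $3\leq j<k$.
\end{itemize}
Then
\[
V(S_n)\sim v_k\,|n\kappa_k|^{2/k}\qquad\text{as }n\to\infty.
\]
\end{theorem}

For $k=3$ the second assumption is void. No smoothness or lattice condition is
required, and the limit does not involve the variance of $X$. We have no closed
form for $v_k$.

We turn to the entropic version of the problem \cite{mp}. Let $\mathcal H(Y)$ be
the Shannon entropy of $Y$, equal to $+\infty$ if $Y$ is not discrete.

\begin{theorem}\label{th:entropy}
Let $S_n$ be binomial with parameters $n$ and $p$, where $p\in(0,1)$ is fixed and
$p\neq1/2$. Then
\[
\inf\{\mathcal H(Y)\text{ s.t. }Y\text{ is a symmetrizer of }S_n\}
=\tfrac13\log n+O(1).
\]
\end{theorem}

Since $\mathcal H(S_n)=\frac12\log n+O(1)$, entropic resistance also fails for
large $n$.

\section{Numerical illustration}

The table gives rounded values of the thresholds (\ref{eq:threshold}).

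\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$n$ & 5 & 6 & 10 & 20 & 100\\\hline
$\lambda_n$ & 3.5275 & 3.5119 & 3.4771 & 3.4475 & 3.4212\\\hline
$p_n$ & 0.4137 & 0.3692 & 0.2580 & 0.1470 & 0.0331\\\hline
\end{tabular}
\end{center}

For a Poisson variable with mean $4$, the kernel
$(\delta_0-4\delta_1+8\delta_2)/5$ has variance $-4/25$ and gives a symmetrizer
with variance $3.84$. By Theorem \ref{th:gamma}, a chi-square variable is
resistant exactly when it has at most six degrees of freedom.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:positive}}\label{app:positive}

The function $c$ vanishes on $(-\infty,0]$. On $[m-1,m]$, $m\geq1$, it equals
$q^{-n}\sum_{j<m}a_j(y-j)^2$. We treat these intervals separately. Note that
$\lambda_5<3.53$ and that $\lambda_n<3.512$ for $n\geq6$.

\medskip\noindent\textbf{First step}: a formula for $c$.

Let $U-m$ be binomial with parameters $n-1$ and $p$, and set
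\[
\mu=(n-1)p,\quad M=\E U=m+\mu,\quad H=\E[1/U],\quad K=m|a_m|(1+r)^{n-1}.
\]
By (\ref{eq:remainder}),
\[
P*\sum_{j<m}\alpha_j\delta_j
=\delta_0+(-1)^{m+1}K\sum_u\frac{\mathbb P(U=u)}u\,\delta_u.
\]
Put $w=y+np$ and integrate $z\mapsto(w-z)^2-\sigma^2$ against both sides. Since
$\E[(w-X-j)^2]-\sigma^2=(y-j)^2$, we obtain for $y\in[m-1,m]$
\begin{equation}\label{eq:cpiece}
c(y)=w^2-\sigma^2+(-1)^{m+1}K\big[H(w^2-\sigma^2)-2w+M\big].
\end{equation}
For $m\geq2$ we have $w\geq m-1+np$, hence $w^2\geq\sigma^2$ and $2w\geq M$.

\medskip\noindent\textbf{Second step}: even $m$, and $m=1,3$.

For even $m$, formula (\ref{eq:cpiece}) reads
$c=(1-KH)(w^2-\sigma^2)+K(2w-M)$. This is nonnegative if $KH\leq1$. Otherwise $c$
is concave on $[m-1,m]$, and its minimum is attained at an endpoint, which
belongs to an interval of odd index. It is therefore enough to consider odd $m$.

The case $m=1$ is trivial. Let $m=3$. If $nr\leq9/4$ then $y^2\geq nr(y-1)^2$ on
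$[2,3]$, so $c\geq0$ there. If $9/4\leq nr\leq\lambda_n$ then $D_3\geq0$ by
(\ref{eq:D3}), and (\ref{eq:D}) gives the same conclusion.

\medskip\noindent\textbf{Third step}: a sufficient condition for odd $m\geq5$.

In this step and the next we only assume $n\geq5$, $m\geq5$ and $nr\leq3.53$. The
variable $U$ has variance $v=q\mu$ and third central moment $\gamma v$, where
$\gamma=q-p$. Define
\[
\eta=\frac v{M+\gamma},\qquad h=M-\eta,\qquad
\Delta=\sigma^2-h\eta=pq+\eta(\gamma+\eta),\qquad
R_m=\frac{K\Delta}{h^3}.
\]
Since $\mu\leq3.53$ and $\eta\leq\mu/(5+\mu)$, it holds
\begin{equation}\label{eq:crude}
\eta\leq0.42,\qquad h\geq5+0.8\mu,\qquad 0<\Delta\leq0.85,\qquad
\sigma^2\leq\mu+0.25.
\end{equation}
We claim that, for odd $m$,
\begin{equation}\label{eq:claim}
R_m\leq0.9\quad\Longrightarrow\quad c\geq0\text{ on }[m-1,m].
\end{equation}
Let $\ell=1-(U-M)/(M+\gamma)$. Then $\E\ell=1$ and $\E[U\ell^2]=h$, so the
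Cauchy--Schwarz inequality gives $H\geq1/h$. Substituting in (\ref{eq:cpiece}),
\[
c(y)\geq F(K/h),\qquad
F(\omega):=w^2-\sigma^2+\omega\big[(w-h)^2-\Delta\big].
\]
The function $F$ is affine and $F(0)\geq0$. The hypothesis in (\ref{eq:claim})
says that $K/h\leq\omega_0:=0.9h^2/\Delta$. Minimizing over $w\in\R$ and using
(\ref{eq:crude}),
\[
F(\omega_0)\geq h^2-\frac{h^2}{1+\omega_0}-\sigma^2-0.9h^2
\geq0.1h^2-\frac\Delta{0.9}-\sigma^2\geq1.3-0.2\mu>0.
\]
This proves (\ref{eq:claim}).

\medskip\noindent\textbf{Fourth step}: monotonicity of $R_m$.

We first show that $R_m$ is nondecreasing in $r$. For a positive function $G$ of
$r$ write $e(G)=r\,\partial_r\log G$, and note that $r\,\partial_rp=pq$. Then
$e(K)\geq5$ and $e(pq)=e(v)=\gamma>0$. Since $M+\gamma=m+1+(n-3)p$ we have
$e(M+\gamma)\leq1/2$, hence $e(\eta)\geq-1/2$. From $r\leq0.706$ we get
$\gamma>1/6$, hence $e(\gamma)=-2pq/\gamma\geq-3$. Each of the three positive
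terms of $\Delta=pq+\eta\gamma+\eta^2$ thus has $e\geq-7/2$, and so does
$\Delta$. Finally $r\,\partial_rh\leq\mu+\eta/2\leq h/2$, because
$\mu+2\eta\leq5$. Altogether $e(R_m)\geq5-7/2-3/2=0$.

Next replace $m$ by $m+1$. Then $\eta$ and $\Delta$ decrease, $h$ increases by at
least $1$, and $K$ is multiplied by $r+nr/m$. As $h\leq m+3.53$, we have
$R_{m+1}\leq R_m$ whenever
\[
r+\frac{3.53}m-\frac3{m+3.53}\leq1.
\]
The left hand side decreases with $m$. It is less than $0.95$ for $m=5$ and
$r\leq3.53/6$, and also for $m=7$ and $r\leq0.706$. Hence $R_m$ is nonincreasing
from $m=5$ on when $n\geq6$, and from $m=7$ on when $n=5$.

\medskip\noindent\textbf{Fifth step}: the case $n\geq6$.

By the two previous steps it suffices to prove $R_5\leq0.9$ when
$nr=\lambda:=3.512$. Then $p<0.37$ and $np=\lambda q$, so that
\[
\mu=3.512-4.512p,\qquad M+\gamma=9.512-6.512p.
\]
We have
\[
(0.37-0.555p)(M+\gamma)-v=0.00744+0.3354p-0.89784p^2>0.
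\]
Hence $\eta\leq0.37-0.555p$, which gives
\[
h\geq8.142-3.957p,\qquad \Delta\leq0.5069-0.7057p+0.4181p^2.
\]
Expanding the cube,
\begin{equation}\label{eq:ratio}
0.00102\,h^3-\Delta\geq0.0436-0.097p-0.0281p^2-0.0632p^3>0
\end{equation}
for $p\leq0.37$.

With $x=1/n\in(0,1/6]$ we have $K=(\lambda^5/24)\,e^{\Lambda(x)}$, where
\[
\Lambda(x)=\sum_{i=1}^4\log(1+ix)+\int_0^\lambda\frac{dt}{1+tx}
-\log(1+\lambda x).
\]
The sum is concave in $x$, and its tangent at $x=1/8$ shows that it is at most
$0.148+7.338x$. The other two terms are convex. We thus obtain a convex majorant
of $\Lambda$, equal to $3.66$ at $x=0$ and less than $3.676$ at $x=1/6$. Therefore
$e^{\Lambda}<39.5$. Since $\lambda^5/24<22.27$, inequality (\ref{eq:ratio}) yields
\[
R_5<22.27\times39.5\times0.00102<0.9.
\]

\medskip\noindent\textbf{Sixth step}: the case $n=5$.

Here $r<0.706$. For $m=7$ and $r=0.706$ one finds $K<1711$, $\Delta<0.274$ and
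$h>8.54$, so $R_7<0.76$. This settles all odd $m\geq7$. For $m=5$ and $r=0.68$ one
finds $K<730$, $\Delta<0.288$ and $h>6.47$, so $R_5<0.78$. This settles $m=5$ for
$r\leq0.68$.

There remains $m=5$ with $0.68\leq r\leq0.706$. Here
\[
(a_0,\dots,a_4)=(1,-5r,15r^2,-35r^3,70r^4),
\]
and the quantity $D$ in (\ref{eq:D}) equals $5r\,d(r)$, with
\[
d(r)=-1+12r-78r^2+364r^3-735r^4+840r^5-490r^6.
\]
Since $-8820+16800r-14700r^2\leq-4020$ for all $r$, on the interval considered
\[
d''(r)\leq-156+2184r-4020r^2<0.
\]
Moreover $d(0.68)>2$ and $d(0.706)>0.7$. Hence $D>0$, and $c>0$ on $[4,5]$ by
(\ref{eq:D}) and Lemma \ref{lem:remainder}. \qed

\subsection{Proof of Theorem \ref{th:asymp}}

The following lemma shows that, on a bounded range of frequencies, a small phase
can be cancelled at a small cost.

\begin{lemma}\label{lem:phase}
Let $L>0$ and let $\beta$ be a real odd function of class $C^3$ on $[-L-1,L+1]$.
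There exists a random variable $W$ such that $\varphi_W(s)e^{i\beta(s)}$ is real
for $|s|\leq L$ and
\[
\Var W\leq C_L\max_{|s|\leq L+1}\big(|\beta''(s)|+|\beta'''(s)|\big),
\]
where $C_L$ depends only on $L$.
\end{lemma}

\begin{proof}
Fix a smooth even function $\chi$, equal to $1$ on $[-L,L]$ and supported in
$(-L-1,L+1)$. The function $u=\chi\beta''$ is odd, of class $C^1$ and compactly
supported. By Fourier inversion $u(s)=\int\sin(sx)g(x)\,dx$ with $g$ real and
odd. The Cauchy--Schwarz inequality and Plancherel's identity give
$\|g\|_1\leq C(\|u\|_2+\|u'\|_2)$.

For $b\in\R$ and a finite positive measure $\tau$, the function
\[
\exp\Big(ibs+\int\frac{e^{isx}-1-isx}{x^2}\,\tau(dx)\Big)
\]
is the characteristic function of a distribution with variance $\tau(\R)$. This
is Kolmogorov's representation; see \cite[Section 28]{billingsley}. Define $W$ in
this way with $b=-\beta'(0)$ and $\tau(dx)=(g(x)+|g(x)|)\,dx$, so that
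$\Var W=\|g\|_1$. The imaginary part $\theta$ of the exponent satisfies
$\theta(0)=0$ and $\theta'(0)=-\beta'(0)$. Since $|g|$ is even, $\theta''=-u$.
Hence $\theta=-\beta$ on $[-L,L]$.
\end{proof}

Let $B$ have density proportional to $(\sin(x/4)/x)^4$. It is symmetric with
finite variance, and $\varphi_B$ vanishes outside $[-1,1]$. All sums below have
independent terms. Call $Z$ \emph{admissible} if it has finite variance and
satisfies the constraint in (\ref{eq:vk}).

\medskip\noindent\textbf{First step}: the constant $v_k$.

Apply Lemma \ref{lem:phase} with $L=1$ and $\beta(s)=s^k/k!$. Then $W+B$ is
admissible, so $v_k<\infty$. Differentiating the constraint at $0$ shows that
every admissible $Z$ has mean $0$. If the variances of a sequence of admissible
variables tended to $0$, their characteristic functions would tend to $1$ and
$e^{i/k!}$ would be real. Hence $v_k>0$.

\medskip\noindent\textbf{Second step}: normalization.

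We may assume $\E X=0$. Near the origin $\psi=\operatorname{Im}\log\varphi_X$ is
odd and of class $C^k$. Its derivatives of order less than $k$ vanish at $0$, and
$|\psi^{(k)}(0)|=|\kappa_k|$. Multiplying $X$ by a nonzero constant, we may assume
$\psi^{(k)}(0)=1$. It remains to prove that $V(n^{-1/k}S_n)\to v_k$.

On any compact interval, for large $n$, the characteristic function of
$n^{-1/k}S_n$ does not vanish and has argument $\psi_n(s)=n\psi(n^{-1/k}s)$. Now
$\psi_n^{(k)}(s)=\psi^{(k)}(n^{-1/k}s)\to1$ locally uniformly, and the lower
derivatives of $\psi_n$ vanish at $0$. Therefore
\[
\beta_n(s):=\psi_n(s)-s^k/k!\longrightarrow0
\]
locally uniformly, together with its first three derivatives.

\medskip\noindent\textbf{Third step}: upper bound.

Fix an admissible $Z$ and $L>0$. Lemma \ref{lem:phase} applied to $\beta_n$ gives
$W_n$ with $\Var W_n\to0$. Set
\begin{equation}\label{eq:Yn}
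Y_n=Z+W_n+B/L.
\end{equation}
Then $\varphi_{Y_n}e^{i\psi_n}$ is real on $[-L,L]$, and $\varphi_{Y_n}$ vanishes
outside this interval. So $Y_n$ symmetrizes $n^{-1/k}S_n$ and
\[
\limsup_nV(n^{-1/k}S_n)\leq\Var Z+L^{-2}\Var B.
\]
Let $L\to\infty$ and take the infimum over $Z$.

\medskip\noindent\textbf{Fourth step}: lower bound.

Along a subsequence choose symmetrizers $Y_n'$ of $n^{-1/k}S_n$ whose variances
converge to $\liminf_nV(n^{-1/k}S_n)$, which is finite. They have mean $0$, so
they form a tight sequence. Let $Z$ be the limit in distribution of a further
subsequence. For each $s$ the number $\varphi_{Y_n'}(s)e^{i\psi_n(s)}$ is real for
large $n$, hence $\varphi_Z(s)e^{is^k/k!}$ is real. By Fatou's lemma
\[
v_k\leq\Var Z\leq\E Z^2\leq\liminf_nV(n^{-1/k}S_n),
\]
which completes the proof. \qed

\subsection{Proof of Theorem \ref{th:entropy}}

We may assume $p<1/2$. Then $\phi(s)=q+pe^{is}$ has positive real part, and its
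argument $\psi$ is smooth and $2\pi$-periodic.

\medskip\noindent\textbf{First step}: lower bound.

A symmetrizer $Y$ of $S_n$ satisfies
$\varphi_Y=e^{-2in\psi}\,\overline{\varphi_Y}$. Expand $e^{-2in\psi(s)}$ in its
absolutely convergent Fourier series $\sum_jA_je^{ijs}$. By uniqueness of Fourier
transforms, for every real $y$,
\[
\mathbb P(Y=y)=\sum_jA_j\,\mathbb P(Y=j-y)\leq\sup_j|A_j|.
\]
Recall van der Corput's lemma \cite[Chapter VIII, Proposition 2]{stein}: if $\Phi$
is real and smooth and $|\Phi^{(l)}|\geq a>0$ on an interval $I$, with $l\geq2$,
then $|\int_Ie^{i\Phi}|\leq C_la^{-1/l}$. A direct computation gives
\[
\psi''(s)=\frac{pq(p-q)\sin s}{|\phi(s)|^4},
\]
which has only simple zeros. Hence $[-\pi,\pi]$ splits into finitely many
intervals, on each of which $|\psi''|$ or $|\psi'''|$ is bounded away from $0$.
Taking $\Phi(s)=-2n\psi(s)-js$ we get $\sup_j|A_j|\leq Cn^{-1/3}$, with $C$
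depending only on $p$. Thus $\mathcal H(Y)\geq\frac13\log n-\log C$.

\medskip\noindent\textbf{Second step}: upper bound.

The third cumulant $pq(q-p)$ is nonzero. Take $k=3$ and $L=1$ in (\ref{eq:Yn}),
and undo the centering and the scaling. For large $n$ this gives a symmetrizer
$Y$ of $S_n$ with variance $O(n^{2/3})$, whose characteristic function is
supported in $[-1,1]$.

The $2\pi$-periodic extension of the restriction of $\varphi_Y$ to $[-\pi,\pi]$
is of class $C^2$. Its Fourier coefficients are the values at the integers of the
continuous density of $Y$, hence are nonnegative. It is therefore the
characteristic function of an integer valued variable $\tilde Y$. As it agrees
with $\varphi_Y$ near $0$, we have $\Var\tilde Y=\Var Y$. By periodicity
$\phi^n\varphi_{\tilde Y}$ is real, so $\tilde Y$ symmetrizes $S_n$.

Finally $\mathcal H(\tilde Y)$ is the differential entropy of the sum of
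$\tilde Y$ and an independent uniform variable on $[0,1]$. The normal
distribution maximizes differential entropy for a given variance, whence
\[
\mathcal H(\tilde Y)\leq\tfrac12\log\big(2\pi e(\Var\tilde Y+\tfrac1{12})\big)
\leq\tfrac13\log n+O(1).
\]
Together with the first step this proves the theorem. \qed

\begin{thebibliography}{9}

\bibitem{billingsley} P. Billingsley, \emph{Probability and Measure}, third
edition, Wiley, 1995.

\bibitem{kmsvv} A. Kagan, C. L. Mallows, L. A. Shepp, R. J. Vanderbei and
Y. Vardi, Symmetrization of binary random variables, \emph{Bernoulli} 5 (1999),
1013--1020.

\bibitem{mp} M. Madiman and E. Pollard, Entropic symmetrization resistance,
preprint, 2023.

\bibitem{pal} S. Pal, Symmetrization of Bernoulli, \emph{Electronic
Communications in Probability} 13 (2008), 194--197.

\bibitem{pollard} E. Pollard, \emph{Symmetrization Resistance}, Ph.D. thesis,
University of Delaware.

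\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
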